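\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount

\newcommand{\cN}{{\cal N}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cO}{{\cal O}}
\newcommand{\rd}{{\rm d}}
\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\pa}{\partial}
\newcommand{\vf}{\varphi}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{5mm}

\begin{center}
{\Large \bf Relaxed super self-duality and\\[2mm]
the unquenched effective action to all loops}
\end{center}
\vspace{5mm}

\begin{abstract}
We sum all one-particle irreducible graphs, with any number of
hypermultiplet loops, in the holomorphic sector of the Euler-Heisenberg
action of $\cN=2$ supersymmetric QED. This sector was computed at two
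loops in hep-th/0403082. At higher orders it is infrared divergent for a
constant renormalization scale. The divergence is removed by the
one-loop subtraction that respects a superconformal symmetry of the
self-dual background, and this subtraction leaves the first two orders
unchanged. Every graph then equals a zero-dimensional one, and the sum
is a Legendre transform constructed from a single integral of the Barnes
function. It obeys a nonlinear diffusion equation. In terms of the
running coupling, the coefficient of $F_-^2F_+^{2n}$ is $3n$-loop exact.
Under two further assumptions the formula extends to $SU(2)$
superconformal theories, instantons included.
\end{abstract}
\vfill
\end{titlepage}

Little is known in closed form about the Euler-Heisenberg action
\cite{EH} beyond one loop. Already the two-loop term, found by Ritus
\cite{Ritus}, is a double proper-time integral. Dunne and Schubert
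\cite{DSch} observed that for a self-dual field it can be expressed
through the single function
\be
\xi(y)=-y\Big(\frac{\rd}{\rd y}\ln\Gamma(y)-\ln y+\frac1{2y}\Big)
=\frac12\int_0^\infty\rd s\,
\Big\{\frac1{s^2}-\frac1{\sinh^2s}\Big\}\,\re^{-2ys}~.
\ee
In a supersymmetric theory the purely self-dual terms are trivial. Their
role is taken over by the terms of second order in the anti-self-dual
field strength $F_-$ and of arbitrary order in the self-dual one, $F_+$.
Kuzenko and McArthur \cite{KM} isolated this holomorphic sector by a
condition which they called relaxed super self-duality.

Consider $\cN=2$ supersymmetric QED (SQED) with $N$ hypermultiplets of
unit charge, in the normalization of \cite{KM}, where $N=1$. For slowly
varying $\cN=1$ superfields $\Phi$ and $W_\alpha$, the quantum part of
the one-particle irreducible (1PI) action is \cite{BKT}
\be
\Big(\alpha\int\rd^6z\,W^2\ln\frac\Phi\mu+{\rm c.c.}\Big)
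+\int\rd^8z\,\frac{\bar W^2W^2}{\bar\Phi^2\Phi^2}\,
\Omega(\Psi^2,\bar\Psi^2)~,\qquad
\Psi^2=\frac14\bar D^2\frac{\bar W^2}{\bar\Phi^2\Phi^2}~,
\label{structure}
\ee
and the holomorphic sector is $\Omega(\Psi^2,0)$. Starting from the
supergraphs of \cite{KM2}, it was shown in \cite{KM} that, with
$y=1/\Psi$,
\be
\Omega(\Psi^2,0)=-\frac{N}{(4\pi)^2}\,y^2\xi'(y)
+\frac{Ne^2}{2(4\pi)^4}\Big(1+y^2\xi'''(y)\Big)+O(e^4)~.
\label{known}
\ee
The authors asked whether the whole loop expansion is an expansion in
derivatives of $\xi$. The same sector was later computed at two loops in
$\cN=4$ super Yang-Mills theory \cite{KM4,K} and in $\cN=1$ SQED
\cite{KT}. We know of no published extension of (\ref{known}) to higher
orders.

In this letter we evaluate every 1PI graph in this sector, to all orders
in $\Psi$ and for any number of hypermultiplet loops. Beyond two loops
the sector must first be defined, because it is infrared divergent when
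$\mu$ is a constant. We show that exactly one local one-loop
subtraction, in a class specified below, removes the divergence. It does
not alter (\ref{known}). With this subtraction the complete answer is
given by eqs.~(\ref{main1}) and (\ref{main2}).

Several ingredients come from elsewhere. We use the twisted notation of
\cite{Witten} and a supercharge of the type introduced in
\cite{Nekrasov,Pestun}. Relations between self-dual gauge field
backgrounds and the deformation of \cite{Nekrasov} have been discussed in
\cite{refined}. Integrals of Barnes functions are familiar from the
partition function on $S^4$ \cite{Pestun}. Our treatment of the loop
integrals adapts equivariant localization \cite{loc} to singular
integrands in momentum space, and the cancellation between bosonic and
fermionic loop momenta resembles the one found for glueball
superpotentials in \cite{DGLVZ}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
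\medskip
We work in Euclidean space and write $F_\pm^2=F_{\pm\mu\nu}F_{\pm\mu\nu}$.
The self-dual background consists of constant scalars and a constant
field strength,
\be
\phi=a~,\quad \bar\phi=\bar a~,\quad F_+^2=4f^2~;\qquad
\omega_{\mu\nu}\equiv\frac{2}{\bar a}F_{+\mu\nu}~,\quad
\epsilon\equiv\frac{2f}{\bar a}~,\quad \Psi=\frac\epsilon a~.
\label{background}
\ee
Here $f>0$ and $a\bar a>0$, and $\pa_a$ is always taken at fixed
$\bar a$ and $f$. When a small constant $F_-$ is added, the effective
Lagrangian is $KF_-^2+O(F_-^4)$ up to the topological density. According
to (\ref{structure}),
\be
K=\frac1{e^2}-\frac{N}{(4\pi)^2}\ln\frac{a\bar a}{\mu^2}
-\Psi^2\,\Omega(\Psi^2,0)~.
\label{K}
\ee
Thus our task is to compute $K$. Its one-loop part is
\be
K_1=\frac N{(4\pi)^2}\int_0^\infty\frac{\rd s}{s}\,
\frac{(sf)^2}{\sinh^2(sf)}\,\re^{-sa\bar a}\,\Big|_{\rm ren}
=\frac N{(4\pi)^2}\Big(\xi'(y)-\ln\frac{a\bar a}{\mu^2}\Big)~.
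\label{K1}
\ee

It is convenient to label $SU(2)_R$ doublets by dotted spinor indices.
This is only a change of notation. The chiral Grassmann coordinates
become a vector $\theta_\mu$, which we identify with $\rd x_\mu$. The
gauginos become a one-form $\psi$, a self-dual two-form $\chi$ and a
scalar $\eta$, and the auxiliary triplet becomes a self-dual two-form
$X$. The off-shell chiral strength of the $\cN=2$ vector multiplet is
\be
\cW=\phi+\psi+(F_-+X)+(\rd\chi+*\rd\eta)
+\tfrac14\,\theta^4\,\Box\bar\phi~,
\label{W}
\ee
with $\theta^4=\theta_1\theta_2\theta_3\theta_4$ and
$\int\rd^4\theta\,\theta^4=1$. Its classical action is
\be
S_0=-\frac2{e^2}\int\rd^4x\,\rd^4\theta\,\cW^2
=\frac1{e^2}\int\rd^4x\,\big(F_-^2-X^2-\phi\,\Box\bar\phi
+\mbox{fermions}\big)~.
\label{S0}
\ee
A constant $X$ changes the squared masses of the two complex scalars in a
hypermultiplet to $a\bar a\pm\sqrt{X^2}$. Hence the integral (\ref{K1})
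is also the one-loop coefficient of $-X^2$.

The background (\ref{background}) preserves the four supersymmetries
$Q_\mu=\pa/\pa\theta_\mu$, translations, $SU(2)_R$, and the rotations
that fix $\omega$. It also has a less obvious symmetry. The operator
\be
\cQ=\theta_\mu\frac{\pa}{\pa x_\mu}+v_\mu\frac{\pa}{\pa\theta_\mu}~,
\qquad v_\mu=\omega_{\mu\nu}x_\nu~,
\label{Q}
\ee
is the sum of a supersymmetry of the opposite chirality and a special
conformal supersymmetry, both acting on $\cW$. To find its action on the
components, use $\rd F_-=-\rd F_+$ and the identity
\[
v_\mu\Box\bar\phi
=2\,\pa_\nu\big[(v\wedge\rd\bar\phi)_++\bar\phi\,\omega\big]_{\mu\nu}
+\pa_\mu(v\cdot\pa\bar\phi)~,
\]
valid for self-dual $\omega$. Up to an overall sign, the variations of
the fermions are
\begin{gather}
\cQ\psi=\rd\phi+\iota_v(F_-+X)~,\qquad
\cQ\eta=\tfrac14\,v\cdot\pa\bar\phi~,\nonumber\\
\cQ\chi=X-F_++\tfrac12\,\bar\phi\,\omega
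+\tfrac12\,(v\wedge\rd\bar\phi)_+~.
\end{gather}
All of them vanish on (\ref{background}). Therefore $\cQ$ acts linearly,
by (\ref{Q}), on the fluctuation $w=\cW-a$. We denote the fluctuations of
the scalars by $\vf$ and $\bar\vf$.

Let $\Gamma_1$ be the renormalized functional obtained by integrating out
the hypermultiplets in an arbitrary off-shell vector multiplet. We use
the standard fact that $\Gamma_1$ is superconformal except for the local
anomaly that accompanies its only divergence. This anomaly is the
variation of the logarithmic terms in (\ref{structure}), completed to
$\cN=2$ (see \cite{BKT,KMh}). Precisely, the functional
\be
\Gamma_1-\frac{2N}{(4\pi)^2}\int\rd^4x\,\Big\{
\int\rd^4\theta\,\cW^2\ln U+\int\rd^4\bar\theta\,\bar\cW^2\ln\bar U\Big\}
\label{compensated}
\ee
is invariant if the chiral and antichiral superfields $U$ and $\bar U$
transform like $\cW$ and $\bar\cW$. The antichiral measure is normalized
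as in (\ref{S0}). In other words, the renormalization scale is promoted
to the superfields $\mu U$ and $\mu\bar U$.

The usual choice $U=\bar U=1$ breaks $\cQ$. We choose instead
\be
U=1~,\qquad \bar U=\bar\cW_0/\bar a~,
\label{scheme}
\ee
where $\bar\cW_0$ is the antichiral strength of the background
(\ref{background}). This is a superfield version of the familiar choice
of a renormalization point proportional to the background field. We call
the resulting functional (\ref{compensated}) $S_{\rm int}$. It has all
the symmetries of the background, including $\cQ$, and it depends on $a$
only through $a+\vf$.

Terms linear in the fluctuations do not occur in 1PI graphs. The choice
(\ref{scheme}) therefore just adds to $\Gamma_1$ a local two-point vertex,
which is a combination of
\be
\omega\cdot\delta F_+\,\bar\vf~,\qquad
\omega^{\dot\alpha\dot\beta}\,\bar\psi^i_{\dot\alpha}
\bar\psi_{\dot\beta i}~,\qquad \epsilon^2\bar\vf^2~.
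\label{list}
\ee
Here $\bar\psi=(\chi,\eta)$, and $\delta F_+$ is the fluctuation of $F_+$.
The added vertex does not depend on the external $F_-$. It can contribute
to $K$ only together with a further hypermultiplet loop, that is, from
three loops onwards.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\medskip
We now set up the Feynman rules for $S_0+S_{\rm int}$. At any real
momentum $p\neq0$, eq.~(\ref{W}) maps the fluctuations modulo gauge
transformations bijectively onto the sixteen components of an
unconstrained function of $\theta$. No line of a 1PI graph has
identically vanishing momentum, and the vertices are gauge invariant. We
may therefore treat $w$ as unconstrained and expand it in the plane waves
$\re^{\ri(p\cdot x+\zeta\cdot\theta)}$, with $\zeta_\mu$ anticommuting.
By (\ref{S0}) the propagator is the constant $-e^2/4$.

Invariance under translations and $Q_\mu$ means that both $p$ and $\zeta$
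are conserved at each vertex, so that
\be
S_{\rm int}=-4\sum_{n\geq2}\frac1{n!}\int\rd^4x\,\rd^4\theta\;
V_n(p_i,\zeta_i)\,w_1\cdots w_n~.
\label{vertices}
\ee
On a plane wave, $\cQ$ acts in the same way as the odd derivation $\cD$
defined by
\be
\cD\zeta_\mu=p_\mu~,\qquad \cD p_\mu=\omega_{\mu\nu}\zeta_\nu~.
\ee
The Ward identity for $\cQ$ is thus
\be
\cD V_n=0\qquad\mbox{wherever all } p_i\neq0~.
\label{Ward}
\ee

We shall need a few functions of a single pair $(p,\zeta)$:
\be
b=\zeta\omega\zeta~,\qquad
\lambda=\cD(p\cdot\zeta)=p^2-b~,\qquad
\nu=p^2b-4(p\cdot\zeta)(p\,\omega\zeta)~.
\ee
In a frame with $\omega_{12}=\omega_{34}=\epsilon$ and $p$ along the
first axis, one has $b=2\epsilon(\zeta_1\zeta_2+\zeta_3\zeta_4)$ and
$\nu=-2\epsilon p^2(\zeta_1\zeta_2-\zeta_3\zeta_4)$. Thus $\nu$ is
anti-self-dual in $\zeta$, which means that it is an $SU(2)_R$ singlet.
Moreover,
\be
b^2=8\epsilon^2\zeta^4~,\qquad \nu^2=-8\epsilon^2p^4\zeta^4~,\qquad
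p\cdot\pa_\zeta\,\nu=-2p^2\,(p\,\omega\zeta)~.
\label{identities}
\ee
Since $\cD^2$ is the rotation generated by $\omega$, the polynomial
\be
R=\lambda^2+4\,\cD\big[(p\cdot\zeta)\,b\big]=p^4+2\nu-3b^2
\ee
obeys $\cD R=0$. It is also invariant under the bosonic symmetries of the
background.

We regularize the theory by multiplying each propagator by $\re^{-tR}$,
with $t>0$. For $\omega=0$ this is the ordinary higher-derivative
regularization. The result will not depend on $t$. Nor does it depend on
this particular regulator, since another invariant one could differ from
it only by local counterterms of dimension at most four. Those without
$\omega$ redefine $e^2$, which is fixed by (\ref{K}) at $f=0$. For the
others, note that $\omega$ is a self-dual tensor with the dimension and
$U(1)_R$ charge of $\phi$. Together with $SU(2)_R$ and gauge invariance,
this allows only the operators (\ref{list}). In particular, the self-dual
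bilinear in the hypermultiplet fermions has the wrong charge.

A $Q_\mu$-invariant combination of the operators (\ref{list}) changes
$V_2$ by an invariant function of degree zero in $(p,\zeta)$ that
vanishes at $\zeta=0$. Such a function has the form
\be
\delta V_2=\frac{c_1\,\nu+c_2\,\epsilon^2\zeta^4}{p^4}~.
\label{deltaV}
\ee
It satisfies
\be
\cD\,\delta V_2=0\qquad\Longleftrightarrow\qquad c_1=c_2=0~.
\label{rigid}
\ee
Indeed, by (\ref{identities}) the term of $\cD\,\delta V_2$ linear in
$\zeta$ vanishes only if $c_1=0$. The cubic term is then proportional to
$c_2\,p\cdot\pa_\zeta\,\zeta^4$. So the Ward identity leaves no freedom.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\medskip
The vertices $V_n$ are singular at $p_i=0$, because $w$ contains
$\bar\vf$, $\chi$ and $\eta$ only through their derivatives. These
singularities encode the massless propagators, and we have to control
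them. Assign the weights
\be
d(\vf)=0~,\qquad d(\psi)=d(\pa)=1~,\qquad
d(F_\pm)=d(X)=d(\chi)=d(\eta)=d(\bar\vf)=2~.
\ee
The component fields of a plane wave are of the form $\vf=1$,
$\psi\sim\zeta$, $F_\pm,X\sim\zeta^2$, $\chi,\eta\sim\zeta^3/|p|$ and
$\bar\vf\sim\zeta^4/p^2$. In each case, a field of weight $d$ equals
$|p|^d$ times a polynomial in $\zeta/|p|$ with bounded coefficients.

Consider the operator $\cO=\delta S_{\rm int}/\delta\bar\vf(0)$. By
(\ref{W}) and (\ref{vertices}), its value on $n-1$ plane waves is
$p_1^2V_n$, where any leg may be chosen as the first one. In the
Fock-Schwinger gauge centred at the origin, the gauge field on the other
legs is expressed through its strength. Therefore
\be
p_1^2\,V_n=\sum_IM_I(p_2,\dots,p_n)\,\prod_{i=2}^n Y_{I_i}(p_i,\zeta_i)~,
\label{O}
\ee
where the $Y$'s run over the component fields just listed. The
hypermultiplets are massive, so the one-loop kernels in position space
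are distributions of finite order that decay exponentially in the
relative distances. Consequently the $M_I$ are smooth, and they and their
derivatives are polynomially bounded.

The Taylor expansion of the $M_I$ expands $\cO$ in local operators. We
claim that the terms of weight at most two contribute exactly
$p_1^2\,\pa_a^{n-2}K_1$ to (\ref{O}). There are two kinds of such terms.

First, there are terms built from $\vf$ alone. They are given by
$p_1^2V_n|_{\zeta=0}$. By (\ref{vertices}), $V_n|_{\zeta=0}$ is also the
vertex with two $X$ legs and $n-2$ legs $\vf$. It is therefore smooth,
and at zero momenta it equals $\pa_a^{n-2}K_1$.

Second, there are terms involving other fields. The bosonic symmetries
exclude terms linear in a fermion, in $X$ or in $F_-$, and $\psi\psi$
contains no singlet. This leaves
\[
h_1(a+\vf)\,\omega\cdot\delta F_++h_2(a+\vf)\,\bar\vf~.
\]
The part of $V_2$ of degree zero is then $K_1+\delta V_2$, with
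$c_i\propto h_i(a)$ in (\ref{deltaV}). Since $\cD$ preserves the degree,
eqs.~(\ref{Ward}) and (\ref{rigid}) give $h_1(a)=h_2(a)=0$. This holds
for every $a$, which proves the claim for all $n$.

Now let the first leg be the one with the largest momentum. After the
constant $\pa_a^{n-2}K_1$ has been subtracted from $V_n$, a term in
(\ref{O}) with field weights $d_i$ and $d=\sum d_i\leq3$ has
$M_I=O(|p_1|^{3-d})$. It follows that
\be
V_n=\pa_a^{n-2}K_1+\sum h(p)\prod_j\frac{\zeta_{i_j\mu_j}}{|p_{i_j}|}~,
\qquad
|h|\leq P\,|p_1|\prod_{i=2}^n\Big(\frac{|p_i|}{|p_1|}\Big)^{d_i}~,
\label{bound1}
\ee
where $P$ stands for a polynomial in the $|p_i|$. A given $\zeta_i$ occurs
at most four times in a monomial, and it occurs only if $d_i\geq1$. So for
$0<\delta\leq1/(4n)$ we also have
\be
|h|\leq P\,\prod_j|p_{i_j}|^\delta~.
\label{bound2}
\ee
Thus every factor $\zeta/|p|$ comes with its own positive power of $|p|$.
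The same estimates hold for the derivatives of $V_n$ with respect to $a$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\medskip
We can now evaluate an arbitrary 1PI graph with two external legs
carrying the constant $F_-$. Constant fields $(\vf,\psi,F_-,X)$ transform
among themselves under $Q_\mu$. They are described by plane waves with
$p=0$, truncated at second order in $\zeta$, and eq.~(\ref{O}) applies to
such legs as well. The graph contains an overall factor
$\delta^4(\zeta+\zeta')$ in the two external variables. This factor
already supplies the two powers of $\zeta$ and of $\zeta'$ needed for
$F_-^2$, so we may set $\zeta=\zeta'=0$ elsewhere. A leg with
$p=\zeta=0$ is a constant $\vf$, and it acts as $\pa_a$.

Summing over the positions of the external legs, we find that a 1PI
vacuum graph with $E$ lines, $L\geq1$ loops of $w$ and symmetry factor
$\varsigma$ contributes to $K$ the amount
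\be
\frac{(-e^2)^E}{4^L\,\varsigma}\;\pa_a^2J(0)~,
\label{graph}
\ee
where
\be
J(T)=\int\prod_{l=1}^L\frac{\rd^4p_l\,\rd^4\zeta_l}{(2\pi)^4}\;I_T~,
\qquad
I_T=\re^{-T\sum_l\lambda_l}\prod_{\rm lines}\re^{-tR}
\prod_{\rm vertices}V_n~.
\ee
The loop momenta are those of $L$ of the lines, and $T\geq0$ is an
auxiliary parameter. In SQED this is a graph with $E+1$ loops. We show in
turn that $J(T)$ converges, that it is independent of $T$, and that it is
elementary at $T=\infty$.

For convergence, expand $I_T$ in monomials in the quantities $\zeta/|p|$
of the various lines. Only monomials of degree $4L$,
\[
\prod_{j=1}^{4L}\frac{\zeta_{i_j\mu_j}}{|p_{i_j}|}~,
\]
survive the Berezin integral. They do so only if the $4L$ linear forms
$q_j=p_{i_j\mu_j}$ are independent, in which case the $q_j$ can be used
as integration variables. Fix $\delta$ small enough for all the vertices.
Since $|p_{i_j}|\geq|q_j|$, eq.~(\ref{bound2}) bounds the integrand by
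\be
\prod_{j=1}^{4L}|q_j|^{\delta-1}\times
(\mbox{a rapidly decreasing function})~.
\label{majorant}
\ee
Hence $J(T)$ and its $a$-derivatives converge absolutely, and $J$ is
continuous for $T\geq0$.

Next, eq.~(\ref{Ward}) and $\cD R=\cD\lambda=0$ give, away from the
singularities,
\be
\pa_TI_T=-\cD\Big[\sum_l(p_l\cdot\zeta_l)\,I_T\Big]~.
\ee
The right-hand side is a sum of total derivatives in $p$ and $\zeta$. To
see that the singularities produce no surface terms, insert for each line
a smooth cutoff $\kappa(|p|/\rho)$, equal to 0 for $|p|\leq\rho$ and to 1
for $|p|\geq2\rho$, and integrate by parts. In each resulting term $\cD$
acts on the cutoff of one line $i$. This gives one factor
$\zeta_{i\mu}/\rho$, with a bounded coefficient supported in
$|p_i|\leq2\rho$.

Take the corresponding coordinate to be $q_1=p_{i\mu}$. The bound
(\ref{majorant}) then holds with $|q_1|^{\delta-1}$ replaced by $1/\rho$,
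and the integral of this factor over $|q_1|\leq2\rho$ equals 4. Any other
component of $p_i$ is a non-zero linear combination of
$q_2,\dots,q_{4L}$, and it is also confined to $[-2\rho,2\rho]$. The
remaining integral therefore runs over a slab that shrinks to a
hyperplane, and it tends to zero by dominated convergence. We conclude
that $J'(T)=0$.

Finally, rescale $(p,\zeta)\to T^{-1/2}(p,\zeta)$. The measure and the
ratios $\zeta/|p|$ are unchanged. As $T\to\infty$, the regulators tend to
1 and, by (\ref{bound1}), each $V_n$ tends to $\pa_a^{n-2}K_1$. A bound
of the form (\ref{majorant}) holds uniformly for $T\geq1$, so the limit
may be taken under the integral. Each loop then gives
\be
\int\frac{\rd^4p\,\rd^4\zeta}{(2\pi)^4}\,\re^{-p^2+b}
=\frac{\epsilon^2}{4\pi^2}~,
\ee
and the contribution (\ref{graph}) equals
\be
\frac{(-e^2)^E}{\varsigma}\,\Big(\frac\epsilon{4\pi}\Big)^{2L}\,
\pa_a^2\prod_{\rm vertices}\pa_a^{n-2}K_1~.
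\label{value}
\ee

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\medskip
It remains to sum the graphs. Put $y=a/\epsilon=1/\Psi$ and
\be
k=(4\pi)^2K~,\qquad
z=\frac{(4\pi)^2}{e^2}-N\ln\frac{2f}{\mu^2}~,\qquad
\frac1g=z-N\ln y=\frac{(4\pi)^2}{e^2}-N\ln\frac{a\bar a}{\mu^2}~,
\ee
so that $g$ is the running coupling at the hypermultiplet mass. Since
$\sum(n-2)=2L-2$, the powers of $\epsilon$ in (\ref{value}) cancel when
$a$ is traded for $y$. The contribution to $k$ is then $\pa_y^2$ of a
zero-dimensional graph with propagator $-e^2/(4\pi)^2$ and vertices
$(4\pi)^2\pa_y^{n-2}K_1$.

The Barnes function satisfies $\pa_y^2\ln G(1+y)=\ln y-\xi'(y)$. By
(\ref{K1}), these are therefore the Feynman rules for an integral with
weight $\re^H$, where
\be
H(y)=\tfrac12\,zy^2-N\ln G(1+y)~,\qquad H''=\frac1g+N\xi'~.
\label{H}
\ee
The 1PI graphs of such an integral are summed by a Legendre transform.
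This gives our main result. Define
\be
Z(j)=\int\rd\sigma\;\frac{\re^{z\sigma^2/2-j\sigma}}{G(1+\sigma)^N}~,
\qquad y=-\frac{\pa\ln Z}{\pa j}~,
\label{main1}
\ee
where the integral stands for its saddle-point expansion, taken in the
imaginary direction. Then $k=\pa j/\pa y$ at fixed $z$, that is,
\be
\boxed{\;(4\pi)^2\,\Omega(\Psi^2,0)
=y^2\Big(\frac1g-\frac{\pa j}{\pa y}\Big)~,\qquad y=\frac1\Psi~.\;}
\label{main2}
\ee
With the subtraction (\ref{scheme}), this holds at every order in $e^2$,
for every $N$ and every $\Psi>0$.

The result can be turned into a closed equation. The function $Z$ obeys
$\pa_zZ=\frac12\pa_j^2Z$, and $\pa_j^2\ln Z=-1/k$. For $\gamma=\ln Z+jy$,
regarded as a function of $y$ and $z$, this implies
$\pa_z\gamma=\frac12(y^2-1/k)$. Since $k=\pa_y^2\gamma$, we obtain the
nonlinear diffusion equation
\be
\frac{\pa k}{\pa z}=1-\frac12\,\frac{\pa^2}{\pa y^2}\,\frac1k~.
\label{diffusion}
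\ee

Equation (\ref{diffusion}) generates all the loops from the first one.
Set $\Delta=1/H''$ and $u_n=N\pa_y^n(\xi'-\ln y)$, so that
$\pa_z\Delta=-\Delta^2$ and $\pa_y\Delta=-u_1\Delta^2$. Solving in powers
of $\Delta$, we find through four loops
\begin{align}
k=\frac1g+N\xi'&-\frac12u_2\,\Delta
+\Big(\frac18u_4+\frac12u_1^2\Big)\Delta^2\nonumber\\
&-\Big(\frac1{48}u_6+\frac23u_1u_3+\frac5{12}u_2^2\Big)\Delta^3
+O(g^4)~.
\label{fourloop}
\end{align}
The term of order $g$ is $-\frac12Ng\,(\xi'''+y^{-2})$. It reproduces both
parts of the two-loop term in (\ref{known}). That term was not used in
the derivation, so this is an independent check.

We can now answer the question raised in \cite{KM}. No new transcendental
function ever appears: each order of $k$ is a polynomial in $1/y$ and the
derivatives of $\xi$. From three loops onwards, however, this polynomial
is nonlinear in $\xi$.

The weak-field coefficients can be found exactly. Write
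\[
(4\pi)^2\,\Omega(\Psi^2,0)=\sum_{n\geq1}\Omega_n(g)\,\Psi^{2n-2}~,\qquad
\frac1k=\frac{g}{1-g\sum_n\Omega_ny^{-2n}}=\sum_{m\geq0}r_m(g)\,y^{-2m}~,
\]
so that $\Omega_n$ multiplies $F_-^2F_+^{2n}$. At fixed $z$, the operator
$y\pa_y$ acts on functions of $g$ as $\beta=Ng^2\pa_g$. Then
(\ref{diffusion}) becomes
\be
g^2\,\Omega_{m+1}'=-\tfrac12\,(\beta-2m-1)(\beta-2m)\,r_m~,\qquad
\Omega_n(0)=N\,\frac{2n-1}{2n}\,B_{2n}~,
\label{recursion}
\ee
with $B_{2n}$ the Bernoulli numbers.

Suppose that $\Omega_n$ is a polynomial of degree at most $3n-1$ for
$n\leq m$. Then $r_m$ has degree at most $3m+1$. The right-hand side of
the recursion is divisible by $g^2$ and has degree at most $3m+3$, so
$\Omega_{m+1}$ is a polynomial of degree at most $3m+2$. By induction,
{\it the coefficient of $F_-^2F_+^{2n}$, expressed through the running
coupling, receives no corrections beyond $3n$ loops}. The complete $F^4$
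and $F^6$ coefficients are
\begin{align}
\Omega_1&=\frac N{12}+\frac N2\,g-\frac{N^2}2\,g^2~,\\
\Omega_2&=-\frac N{40}-\frac N4\,g
-\Big(\frac{3N}4-\frac{5N^2}{24}\Big)g^2
+\Big(\frac{7N^2}4-\frac{N^3}{12}\Big)g^3-2N^3g^4+N^4g^5~.
\end{align}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\medskip
Let us show that the subtraction (\ref{scheme}) cannot be avoided. Change
it by any $Q_\mu$-invariant combination of the operators (\ref{list}) of
one-loop order. This adds (\ref{deltaV}) to $V_2$, with constants $c_1$
and $c_2$ that are proportional to $N$ and independent of $e$. A constant
renormalization scale is one such choice. It removes the term
$-\frac12N\epsilon^2\bar\vf^2/(4\pi)^2$ contained in (\ref{compensated}),
and so corresponds to $c_2=-4N/(4\pi)^2$.

The only graphs of order $(Ne^2)^m$ are the rings, which have $L=1$.
Their contribution to $K$ is
\[
-\frac18\int\frac{\rd^4p\,\rd^4\zeta}{(2\pi)^4}\;\pa_a^2
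\ln\Big(\frac{\re^{tR}}{e^2}+V_2+\delta V_2\Big)~.
\]
Terms of positive degree in $(p,\zeta)$ are integrable at $p=0$. By
(\ref{identities}) and (\ref{bound1}), the term of degree zero gives
\be
-\frac{\epsilon^2}8\;\pa_a^2\left[\frac{c_2}{e^{-2}+K_1}
+\frac{4c_1^2}{(e^{-2}+K_1)^2}\right]
\int_{p\to0}\frac{\rd^4p}{(2\pi)^4\,p^4}~.
\ee
This diverges at three loops unless $c_2=0$, and then at four loops
unless $c_1=0$. Within this class, (\ref{scheme}) is therefore the only
subtraction for which the holomorphic sector exists order by order. The
reason is that the term $F_+^2\ln\bar\phi$ in (\ref{structure}) acts as a
mass insertion for $\bar\vf$. The choice (\ref{scheme}) cancels this
insertion and its partners.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\medskip
We end with superconformal theories, where no subtraction is needed. The
derivation of (\ref{value}) used only the symmetries of $S_{\rm int}$,
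the regularity of its component vertices, and its dependence on $a+\vf$.
It therefore applies on a one-dimensional Coulomb branch under two
assumptions:
\begin{enumerate}
\item[(i)] integrating out the massive fields gives an off-shell action
for the Abelian multiplet with these same properties;
\item[(ii)] apart from its quadratic term, the corresponding $H$ is the
logarithm of the Nekrasov function \cite{Nekrasov} at
$\epsilon_1=\epsilon_2=\epsilon$.
\end{enumerate}
For SQED, (ii) is the content of (\ref{H}). We have not proved either
assumption for non-Abelian theories, so the formulae that follow are
conditional.

For $SU(2)$ with four massless flavours, let $\tau$ be the infrared
coupling and $|a|$ the quark mass. The known expansion in Eisenstein
series \cite{modular} gives
\be
H=\frac{y^2}{2g}+\frac32\ln y+\frac{E_2(\tau)}{32\,y^2}
-\frac{E_4(\tau)}{128\,y^4}+\dots~,\qquad
g=\frac1{4\pi\,{\rm Im}\,\tau}~.
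\ee
The recursion (\ref{recursion}), with $\beta=0$ and initial values read
off from $H''$, yields
\be
(4\pi)^2\Omega=\frac32-\Big(\frac3{16}E_2+\frac92g\Big)\Psi^2
+\Big(\frac5{32}E_4+\frac{15}8gE_2+\frac{45}4g^2\Big)\Psi^4+\dots~.
\ee
At weak coupling this reduces to the one-loop action of \cite{BKT}. If
the reducible zero-dimensional graphs are included as well, one finds
\[
\ln\Big(\re^{-\frac12g\pa_y^2}\,\re^{H-y^2/2g}\Big)
=\frac32\ln y+\frac{E_2-12g}{32\,y^2}-\frac{E_4}{128\,y^4}+\dots~.
\]
The combination $E_2-12g=E_2-3/(\pi\,{\rm Im}\,\tau)$ is the modular
completion of $E_2$, as S-duality suggests. That a suitable Gaussian
transform produces this completion is well known \cite{BCOV,modular}.
Here its width is computed from loops of the massless multiplet.

For $\cN=4$ $SU(2)$ super Yang-Mills theory, $H=y^2/2g+\ln y$. If loops of
the neutral hypermultiplet are ignored, then
$Z\propto j\,\re^{-gj^2/2}$ and $y=gj-1/j$, so that
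\be
(4\pi)^2\Omega=\frac{1-(1+4g\Psi^2)^{-1/2}}{2g\Psi^2}
=1-3g\Psi^2+10g^2\Psi^4-\dots~.
\ee
After reduction to $\cN=1$ superspace, these coefficients agree with
eq.~(1.10) of \cite{K}. The second was obtained there by a two-loop
calculation, while the third was predicted from invariance under duality
rotations.

\begin{thebibliography}{99}

\bibitem{EH}
W.~Heisenberg and H.~Euler, Z.\ Phys.\ {\bf 98} (1936) 714;
J.~Schwinger, Phys.\ Rev.\ {\bf 82} (1951) 664.

\bibitem{Ritus}
V.~I.~Ritus, Sov.\ Phys.\ JETP {\bf 42} (1975) 774.

\bibitem{DSch}
G.~V.~Dunne and C.~Schubert, ``Closed-form two-loop Euler-Heisenberg
Lagrangian in a self-dual background,'' hep-th/0111134;
``Two-loop self-dual Euler-Heisenberg Lagrangians (I),'' hep-th/0205004.

\bibitem{KM}
S.~M.~Kuzenko and I.~N.~McArthur, ``Relaxed super self-duality and
effective action,'' hep-th/0403082.

\bibitem{BKT}
I.~L.~Buchbinder, S.~M.~Kuzenko and A.~A.~Tseytlin, ``On low-energy
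effective actions in $\cN=2,4$ superconformal theories in four
dimensions,'' hep-th/9911221.

\bibitem{KM2}
S.~M.~Kuzenko and I.~N.~McArthur, ``Low-energy dynamics in $\cN=2$ super
QED: two-loop approximation,'' hep-th/0308136.

\bibitem{KM4}
S.~M.~Kuzenko and I.~N.~McArthur, ``Relaxed super self-duality and
$\cN=4$ SYM at two loops,'' hep-th/0403240.

\bibitem{K}
S.~M.~Kuzenko, ``Self-dual effective action of $\cN=4$ SYM revisited,''
hep-th/0410128.

\bibitem{KT}
S.~M.~Kuzenko and S.~J.~Tyler, ``Supersymmetric Euler-Heisenberg
effective action: two-loop results,'' hep-th/0703269.

\bibitem{Witten}
E.~Witten, Commun.\ Math.\ Phys.\ {\bf 117} (1988) 353.

\bibitem{Nekrasov}
N.~A.~Nekrasov, ``Seiberg-Witten prepotential from instanton counting,''
hep-th/0206161.

\bibitem{Pestun}
V.~Pestun, ``Localization of gauge theory on a four-sphere and
supersymmetric Wilson loops,'' arXiv:0712.2824.

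\bibitem{refined}
I.~Antoniadis, S.~Hohenegger, K.~S.~Narain and T.~R.~Taylor,
arXiv:1003.2832; A.~Gorsky, arXiv:1102.1841;
Y.~Nakayama and H.~Ooguri, arXiv:1106.5503.

\bibitem{loc}
G.~Parisi and N.~Sourlas, Phys.\ Rev.\ Lett.\ {\bf 43} (1979) 744;
N.~Berline and M.~Vergne, C.\ R.\ Acad.\ Sci.\ Paris {\bf 295} (1982) 539;
M.~F.~Atiyah and R.~Bott, Topology {\bf 23} (1984) 1.

\bibitem{DGLVZ}
R.~Dijkgraaf, M.~T.~Grisaru, C.~S.~Lam, C.~Vafa and D.~Zanon,
``Perturbative computation of glueball superpotentials,'' hep-th/0211017.

\bibitem{KMh}
S.~M.~Kuzenko and I.~N.~McArthur, ``Hypermultiplet effective action:
$\cN=2$ superspace approach,'' hep-th/0105121.

\bibitem{modular}
M.-x.~Huang, A.-K.~Kashani-Poor and A.~Klemm, arXiv:1109.5728;
M.~Bill\'o, M.~Frau, L.~Gallot, A.~Lerda and I.~Pesando,
arXiv:1302.0686 and arXiv:1307.6648.

\bibitem{BCOV}
M.~Bershadsky, S.~Cecotti, H.~Ooguri and C.~Vafa, hep-th/9309140;
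M.~Aganagic, V.~Bouchard and A.~Klemm, hep-th/0607100.

\end{thebibliography}

\end{document}
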